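\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bfseries Ortho-integral pants and tori from three involutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A hyperbolic surface with geodesic boundary is ortho-integral when all its
orthogeodesics have integer cosh-length. Doan showed that seven pairs of pants
and thirty-four one-holed tori have this property. We give a short proof that
treats all of them at once. Each cosh-length is a signed sum of products of
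Minkowski inner products, and each product is a rational number whose square is
an integer. The argument gives necessary and sufficient divisibility conditions
for any pair of pants or one-holed torus to be ortho-integral.
\end{abstract}

\section{Introduction}

An \emph{orthogeodesic} of a hyperbolic surface with geodesic boundary is a
geodesic arc that meets the boundary at right angles at both ends. The lengths of
these arcs determine the length of the boundary, by Basmajian's identity
\cite{Bas}, and the area, by Bridgeman's identity \cite{Bri}. Doan \cite{Doan}
discovered surfaces on which the \emph{trace} $\cosh\ell(\eta)$ of every
orthogeodesic $\eta$ is an integer, and called them \emph{ortho-integral}.

The proof in \cite{Doan} arranges the orthogeodesics along a trivalent tree. It
then uses hyperbolic trigonometry to obtain a quadratic equation at each vertex
and a linear recursion along each edge. For twelve of the thirty-four tori the
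recursion has non-integer coefficients, and the denominators must be removed by
congruences drawn from the quadratic equation of the torus in question. One of
these cases is written out there as a model for the rest. Doan and Le \cite{DL}
later classified the ortho-integral pairs of pants and one-holed tori, and related
them to quadratic forms of signature $(2,1)$. They also proved that
$4\cosh^2(\ell(\gamma)/2)$ is an integer for every closed geodesic $\gamma$ on an
ortho-integral surface.

The proof given here needs no tree, no quadratic equation and no congruence
argument. It expands a product of involutions and observes that every term is
separately an integer. The idea of controlling such a group through products of
entries of a Gram matrix is Vinberg's \cite{Vin67,Vin71}; see also
\cite[Section 6]{ADLM}. We apply it to half-turns as well as reflections, and to
products that begin and end at boundary geodesics. No result of these papers, or
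of \cite{Doan,DL}, is assumed.

\medskip
\noindent\textbf{Main results.}
All surfaces are compact and orientable. An \emph{orthobasis} is a family of
disjoint simple orthogeodesics cutting the surface into hexagons, and we record it
by its traces. On a pair of pants, an orthogeodesic that is simple is either a
\emph{seam}, joining two different boundary components, or a \emph{loop}. If an
orthobasis of a pair of pants contains a loop, we write the trace of the loop
last. The following is the main theorem of \cite{Doan}.

\begin{thm}[{\cite[Theorem 1.1]{Doan}}]\label{thm:list}
(i) Every pair of pants with one of the orthobases
\[
(2,2,2),\ (3,3,3),\ (2,2,5),\ (3,3,7),\ (5,5,11)
\]
is ortho-integral.

\noindent (ii) Every one-holed torus with one of the following orthobases is
ortho-integral:
\begin{gather*}
(2,2,2),(2,2,3),(2,2,5),(2,3,6),(2,4,4),(2,4,7),(2,5,8),(2,7,10),(2,13,16),\\
(3,3,3),(3,3,7),(3,5,5),(3,5,9),(3,9,13),(3,17,21),(4,4,5),(4,5,10),(4,6,6),\\
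(4,11,16),(5,5,11),(5,7,13),(5,13,19),(6,6,9),(6,36,64),(7,9,9),(7,17,25),\\
(8,13,22),(9,11,21),(10,10,17),(10,12,12),(11,49,61),(13,29,43),\\
(17,19,37),(19,21,21).
\end{gather*}
\end{thm}

With our convention on loops, part (i) covers exactly the seven pairs of pants
displayed in \cite[Figure 1]{Doan}. The convention cannot be dropped, as we show
in Section \ref{sec:remarks}.

We deduce Theorem \ref{thm:list} from a criterion. Let $P(a,b,c)$ be the pair of
pants whose seams have traces $a,b,c$, and let $T(a,b,c)$ be the one-holed torus
with orthobasis $(a,b,c)$. Put
\[
D=a^2+b^2+c^2+2abc-1,\qquad s=a+b+c-1.
\]

\begin{thm}\label{thm:criterion}
(i) $P(a,b,c)$ is ortho-integral if and only if $a,b,c$ are integers, each of
$a^2-1$, $b^2-1$, $c^2-1$ divides $2D$, and the product of any two of these three
numbers divides $4D$.

\noindent (ii) $T(a,b,c)$ is ortho-integral if and only if $a,b,c$ are integers
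and the product of any two of the three numbers $a-1$, $b-1$, $c-1$ divides $s^2$.
\end{thm}

Only sufficiency is needed for Theorem \ref{thm:list}. Necessity is essentially
contained in \cite{DL}, and we include a short proof of it. Our comparison with
\cite{DL} is based on its first two sections, so we claim no priority over that
paper for the statement of Theorem \ref{thm:criterion}.

\medskip
\noindent\textbf{Structure.}
Section \ref{sec:prelim} collects standard facts and fixes notation. Section
\ref{sec:involutions} proves Theorem \ref{thm:criterion}, and Section
\ref{sec:applications} deduces Theorem \ref{thm:list}. Section \ref{sec:remarks}
contains remarks and a question.

\section{Orthobases, normal vectors, and notation}\label{sec:prelim}

\subsection{Orthobases}
Collapsing each boundary component to a point turns an orthobasis of a pair of
pants or a one-holed torus into a triangulation with three edges and two
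triangles. The possibilities are well known.
\begin{itemize}
\item On a pair of pants, an orthobasis consists either of the three seams, or of
two seams and the loop that crosses the third seam once. In the first case both
hexagons are bordered by all three arcs, in \emph{opposite} cyclic orders.
\item On a one-holed torus, the triangulation is a square with opposite sides
identified, together with a diagonal. Both hexagons are bordered by all three
arcs, in the \emph{same} cyclic order.
\end{itemize}
A right-angled hexagon is determined up to isometry by the lengths of three
alternate sides \cite[Section 2.4]{Bus}.

\subsection{Normal vectors}
Give $\R^3$ the form $\ip{x}{y}=x_1y_1+x_2y_2-x_3y_3$, and let $\Hy$ be the upper
sheet of $\ip{x}{x}=-1$. The isometries of $\Hy$ are the linear maps preserving
the form and this sheet. Each closed half-plane is $\{x\in\Hy:\ip{x}{e}\ge0\}$
for a unique $e$ with $\ip{e}{e}=1$, called its \emph{normal}. If two half-planes
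are at distance $d>0$, an isometry takes their normals to $(-1,0,0)$ and
$(\cosh d,0,\sinh d)$. The inner product of the normals is therefore $-\cosh d$.

The universal cover $\widetilde S$ of a surface $S$ is a convex subset of $\Hy$.
Each of its boundary lines bounds a half-plane facing away from $\widetilde S$,
whose normal we call an \emph{outward normal}. The lifts of orthogeodesics are
exactly the common perpendiculars of pairs of boundary lines. Hence
\begin{equation}\label{eq:traces}
\{\text{traces of orthogeodesics on }S\}
=\{-\ip{e}{e'}: e\ne e'\text{ outward normals}\}.
\end{equation}

\subsection{Notation}
From now on $S$ is either $P(a,b,c)$, cut along its seams, or $T(a,b,c)$, cut
along the given orthobasis. Write $(a_1,a_2,a_3)=(a,b,c)$. In explicit formulas,
$\{i,j,k\}=\{1,2,3\}$.

The lifts of the two hexagons tile $\widetilde S$. Fix a tile $H$. Let $\eta_i$
be its side that lifts the arc of trace $a_i$, and let $e_i$ be the outward normal
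along the side opposite to $\eta_i$. Then
\begin{equation}\label{eq:gram}
\ip{e_i}{e_i}=1,\qquad \ip{e_j}{e_k}=-a_i.
\end{equation}
This Gram matrix has determinant $-D\neq0$, so $e_1,e_2,e_3$ is a basis of
$\R^3$. Define an involution $r_i$ and a sign $\varepsilon$ as follows.
\begin{itemize}
\item For the pair of pants, $r_i$ is the reflection in $\eta_i$, and
$\varepsilon=1$.
\item For the torus, $r_i$ is the half-turn about the midpoint of $\eta_i$, and
$\varepsilon=-1$.
\end{itemize}
Let $G$ be the group generated by $r_1,r_2,r_3$.

\section{Three involutions and integrality}\label{sec:involutions}

\subsection{The involutions}

\begin{lem}\label{lem:orbit}
The outward normals of $\widetilde S$ are the vectors $ge_i$, where $g\in G$ and
$i\in\{1,2,3\}$.
\end{lem}

\begin{proof}
Label three sides of each tile by the arcs that they cover. Two adjacent tiles
are related by a label-preserving isometry. It preserves their common side and
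exchanges the two half-planes that this side determines, so it is the reflection
in the side or the half-turn about its midpoint. By the cyclic orders noted above,
it is the reflection for the pair of pants and the half-turn for the torus.

Thus, if $g$ maps $H$ to a tile and preserves labels, then $gr_i$ maps $H$ to the
neighbor of $gH$ across $g\eta_i$ and preserves labels. By induction and
connectedness, the tiles are exactly the hexagons $gH$ with $g\in G$. Every
boundary line contains a side of some tile, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:formula}
There are vectors $u_1,u_2,u_3$ with $\ip{u_i}{u_i}=2\varepsilon$ and
\begin{equation}\label{eq:r}
r_i(v)=\varepsilon v-\ip{v}{u_i}\,u_i .
\end{equation}
If $a,b,c$ are rational, then $u_i=w_i/\sqrt{n_i}$, where $n_i$ is a positive
rational number and $w_i$ is a rational combination of $e_1,e_2,e_3$. In all
cases the squared inner products are as follows.
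\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{|c|c|c|c|}\hline
 & \ip{u_i}{e_i}^2 & \ip{u_i}{e_j}^2 & \ip{u_i}{u_j}^2\\ \hline
P(a,b,c) & \dfrac{2D}{a_i^2-1} & 0 & 4+\dfrac{4D}{(a_i^2-1)(a_j^2-1)}\\[4pt] \hline
T(a,b,c) & \dfrac{(s-(a_i-1))^2}{a_i-1} & a_i-1 & \dfrac{s^2}{(a_i-1)(a_j-1)}\\[4pt] \hline
\end{array}
\]
\end{lem}

\begin{proof}
As a linear map, $r_i$ is $-\varepsilon$ on a line and $\varepsilon$ on the
orthogonal plane. The line is spacelike for a reflection and timelike for a
half-turn. If $w_i$ spans it, then \eqref{eq:r} holds with $u_i=w_i/\sqrt{n_i}$
and $n_i=\varepsilon\ip{w_i}{w_i}/2$. We now find $w_i$, computing all inner
products from \eqref{eq:gram}.

\emph{Torus.} The half-turn exchanges $e_j$ and $e_k$, so we may take
$w_i=e_j+e_k$. Then
\[
\ip{w_i}{e_i}=-(a_j+a_k)=(a_i-1)-s,\qquad \ip{w_i}{e_j}=1-a_i .
\]
Hence $n_i=a_i-1$ and $\ip{w_i}{w_j}=\ip{w_i}{e_i+e_k}=-s$.

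\emph{Pair of pants.} The reflection fixes $e_j$ and $e_k$, so we need a vector
orthogonal to both. Take
\[
w_i=(a_i^2-1)e_i-(a_ia_j+a_k)e_j-(a_ia_k+a_j)e_k .
\]
Then $\ip{w_i}{e_j}=\ip{w_i}{e_k}=0$ and $\ip{w_i}{e_i}=D$. Hence
$n_i=(a_i^2-1)D/2$ and $\ip{w_i}{w_j}=-(a_ia_j+a_k)D$. The last entry of the row
follows from the identity $(a_ia_j+a_k)^2=(a_i^2-1)(a_j^2-1)+D$.
\end{proof}

\subsection{The integrality criterion}

\begin{prop}\label{prop:key}
The surface $S$ is ortho-integral if and only if $a,b,c$ and all the numbers
$\ip{u_p}{e_q}^2$ and $\ip{u_p}{u_q}^2$, for $p,q\in\{1,2,3\}$, are integers.
\end{prop}

\begin{proof}
Suppose that these numbers are integers. By \eqref{eq:traces} and Lemma
\ref{lem:orbit}, every trace has the form
\[
-\ip{ge_p}{he_q}=-\ip{e_p}{g^{-1}he_q}=-\ip{e_p}{r_{i_1}\cdots r_{i_n}e_q}.
\]
Substitute \eqref{eq:r} for each factor and expand. One term is the integer
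$\pm\ip{e_p}{e_q}$. Every other term has the form
\[
\pm\ip{e_p}{u_{j_1}}\ip{u_{j_1}}{u_{j_2}}\cdots
\ip{u_{j_{m-1}}}{u_{j_m}}\ip{u_{j_m}}{e_q}.
\]
This product is rational, because the vectors $u_j=w_j/\sqrt{n_j}$ occur in it in
pairs. Its square is an integer by hypothesis. A rational number with integer
square is an integer, so $S$ is ortho-integral.

Conversely, suppose that $S$ is ortho-integral. Then any two outward normals have
integer inner product. In particular $a,b,c$ are integers, and so is
$\ip{u_p}{e_q}^2=\varepsilon-\ip{e_q}{r_pe_q}$. Let $L$ be the $\Z$-span of the
outward normals. It contains the basis $e_1,e_2,e_3$, and it embeds in $\Z^3$ by
$v\mapsto(\ip{v}{e_1},\ip{v}{e_2},\ip{v}{e_3})$. So $L$ is a lattice. Since $G$
preserves $L$, the matrix trace of $r_pr_q$ is an integer. By \eqref{eq:r},
\[
\tr(r_pr_q)=3-\varepsilon\ip{u_p}{u_p}-\varepsilon\ip{u_q}{u_q}+\ip{u_p}{u_q}^2
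=\ip{u_p}{u_q}^2-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Apply Proposition \ref{prop:key} to the table in Lemma \ref{lem:formula}. For the
torus, the condition in the last column implies that $a_i-1$ divides $s^2$, which
gives the condition in the first column.
\end{proof}

\section{Applications}\label{sec:applications}

Theorem \ref{thm:list} is now a matter of division.

\subsection{Ortho-integral one-holed tori}

\begin{proof}[Proof of Theorem \ref{thm:list}(ii)]
The least common multiple of the three products in Theorem
\ref{thm:criterion}(ii) is
\[
M=\frac{(a-1)(b-1)(c-1)}{\gcd(a-1,b-1,c-1)} .
\]
Table \ref{tab:tori} shows that $M$ divides $s^2$ for each triple in the list.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|r|r|r||c|r|r|r|}\hline
$(a,b,c)$ & $s$ & $M$ & $s^2/M$ & $(a,b,c)$ & $s$ & $M$ & $s^2/M$\\ \hline
$(2,2,2)$   & 5  & 1   & 25 & $(4,6,6)$    & 15  & 75    & 3\\
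$(2,2,3)$   & 6  & 2   & 18 & $(4,11,16)$  & 30  & 450   & 2\\
$(2,2,5)$   & 8  & 4   & 16 & $(5,5,11)$   & 20  & 80    & 5\\
$(2,3,6)$   & 10 & 10  & 10 & $(5,7,13)$   & 24  & 144   & 4\\
$(2,4,4)$   & 9  & 9   & 9  & $(5,13,19)$  & 36  & 432   & 3\\
$(2,4,7)$   & 12 & 18  & 8  & $(6,6,9)$    & 20  & 200   & 2\\
$(2,5,8)$   & 14 & 28  & 7  & $(6,36,64)$  & 105 & 11025 & 1\\
$(2,7,10)$  & 18 & 54  & 6  & $(7,9,9)$    & 24  & 192   & 3\\
$(2,13,16)$ & 30 & 180 & 5  & $(7,17,25)$  & 48  & 1152  & 2\\
$(3,3,3)$   & 8  & 4   & 16 & $(8,13,22)$  & 42  & 1764  & 1\\
$(3,3,7)$   & 12 & 12  & 12 & $(9,11,21)$  & 40  & 800   & 2\\
$(3,5,5)$   & 12 & 16  & 9  & $(10,10,17)$ & 36  & 1296  & 1\\
$(3,5,9)$   & 16 & 32  & 8  & $(10,12,12)$ & 33  & 1089  & 1\\
$(3,9,13)$  & 24 & 96  & 6  & $(11,49,61)$ & 120 & 14400 & 1\\
$(3,17,21)$ & 40 & 320 & 5  & $(13,29,43)$ & 84  & 7056  & 1\\
$(4,4,5)$   & 12 & 36  & 4  & $(17,19,37)$ & 72  & 5184  & 1\\
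$(4,5,10)$  & 18 & 108 & 3  & $(19,21,21)$ & 60  & 3600  & 1\\ \hline
\end{tabular}
\caption{The thirty-four tori.}\label{tab:tori}
\end{table}

\subsection{Ortho-integral pairs of pants}

\begin{proof}[Proof of Theorem \ref{thm:list}(i)]
We first find the seams when the given orthobasis contains a loop. On $P(a,b,c)$,
the loop crossing the third seam lifts to the common perpendicular of the boundary
lines with normals $e_3$ and $r_3e_3$. Its trace is therefore
\begin{equation}\label{eq:loop}
t=-\ip{e_3}{r_3e_3}=\frac{2D}{c^2-1}-1 .
\end{equation}
If $a=b$, then $D=(c+1)(2a^2+c-1)$, and \eqref{eq:loop} becomes
$(t-1)(c-1)=4a^2$. Taking $(a,a,t)$ to be the five listed triples in turn gives
$c=17,19,5,7,11$. So, with or without a loop, the surface is one of the seven
pairs of pants $P(a,a,c)$ in Table \ref{tab:pants}. The table shows that each
satisfies Theorem \ref{thm:criterion}(i).
\end{proof}

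\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
\rule[-10pt]{0pt}{26pt}$(a,a,c)$ & $D$ & $\frac{2D}{a^2-1}$ & $\frac{2D}{c^2-1}$
& $\frac{4D}{(a^2-1)^2}$ & $\frac{4D}{(a^2-1)(c^2-1)}$\\ \hline
$(2,2,2)$  & 27  & 18  & 18 & 12  & 12\\
$(3,3,3)$  & 80  & 20  & 20 & 5   & 5\\
$(2,2,5)$  & 72  & 48  & 6  & 32  & 4\\
$(3,3,7)$  & 192 & 48  & 8  & 12  & 2\\
$(5,5,11)$ & 720 & 60  & 12 & 5   & 1\\
$(2,2,17)$ & 432 & 288 & 3  & 192 & 2\\
$(3,3,19)$ & 720 & 180 & 4  & 45  & 1\\ \hline
\end{tabular}
\caption{The seven pairs of pants, listed by their seams.}\label{tab:pants}
\end{table}

\section{Further questions and remarks}\label{sec:remarks}

\textbf{The convention on loops.}
If the triples in Theorem \ref{thm:list}(i) were read as unordered, three more
pairs of pants would qualify. They have seams $a,b$ and loop $t$ with
$(a,b,t)=(2,5,2)$, $(3,7,3)$ and $(5,11,5)$. By \eqref{eq:loop}, their third seams
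have traces
\[
20+3\sqrt{51},\qquad 21+10\sqrt5,\qquad \tfrac12\bigl(55+9\sqrt{41}\bigr).
\]
None of them is ortho-integral, and none is among the seven surfaces of
\cite[Figure 1]{Doan}.

\medskip
\noindent\textbf{Root flipping.}
In the basis $e_1,e_2,e_3$, the matrices of $r_1,r_2,r_3$ are the transposes of
the root-flipping matrices of \cite[Theorem 1.2]{Doan}. Proposition
\ref{prop:key} never requires their entries to be integers, which is why the
twelve tori with denominators need no separate treatment.

\medskip
\noindent\textbf{Closed geodesics.}
For $i\ne j$, the product $r_ir_j$ is a deck transformation. If $\gamma$ is the
corresponding closed geodesic, then $\tr(r_ir_j)=1+2\cosh\ell(\gamma)$, so
$\ip{u_i}{u_j}^2=4\cosh^2(\ell(\gamma)/2)$. Theorem \ref{thm:criterion}(ii) thus
says that, for a one-holed torus with an integral orthobasis, the necessary
condition of Doan and Le on three closed geodesics is already sufficient.

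\medskip
Our proof uses the congruence of the two hexagons, which has no analogue on a
general surface.

\begin{que}
Is there a similarly short list of divisibility conditions on an orthobasis that
characterizes the ortho-integral four-holed spheres?
\end{que}

\end{document}
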